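# Exact thresholds for the transition from mode locking to chaos in a 2D piecewise linear non-invertible map

Claude

*Autonomous unpublished manuscript*

**Abstract.** De, Banerjee and Roy observed numerically a route to chaos from a 1:4 resonance torus of the non-invertible border collision normal form. We prove that this route occurs and determine its three thresholds as algebraic numbers. Below the first, every orbit is asymptotically periodic. Between the first and second there is a horseshoe, but almost every orbit tends to the stable cycle. Between the second and third that cycle coexists with a chaotic attracting set. Beyond the third, every orbit has a positive Lyapunov exponent. The sequence persists when the other parameters are perturbed. Two features of the numerical description are corrected. The chaotic attracting set is created at a heteroclinic corner involving a period-17 saddle, and a torus with infinitely many cusps does occur before the onset of chaos.

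## I. Introduction

Switching circuits and many other systems with thresholds are modeled by piecewise smooth maps. Near a border collision of a fixed point, such a map is described by a piecewise linear normal form [2]. The collision can create a closed invariant curve, or torus. Its destruction in the invertible case was examined in [3].

For smooth non-invertible maps, numerical studies show that an invariant curve can acquire cusps and then loops before chaos appears [4–6]. De, Banerjee and Roy [1] followed the corresponding process in the non-invertible normal form by varying a trace $\tau_R$ through the 1:4 tongue. They reported loops without cusps, a first homoclinic tangency at $\tau_R\approx0.4$, a second one with the birth of a chaotic attractor at $\tau_R\approx0.5$, and the loss of the stable cycle at $\tau_R\approx0.57414$. Wider parameter ranges have been charted in [7,8], where the global dynamics is again studied numerically.

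Proofs of chaos in this family usually combine a trapping region with an expanding cone, following Misiurewicz [9]. Glendinning and Simpson [10] treated rotational dynamics by applying this method to an induced map, with computer assistance and in the invertible case. For non-invertible maps there are results when both fixed points are saddles [11] and when the attractor is two-dimensional [12]. If one determinant vanishes, the dynamics reduces to one dimension [13]. Homoclinic corners, which replace tangencies, were unfolded locally in [14]. These results do not cover the route in [1]. To locate its onset of chaos one must also exclude every competing attractor below the threshold.

In this paper we settle both sides of each threshold, at the parameter values of [1] and for initial conditions in the whole plane. We use the induced map and cone method of [9,10], and a one-step expansion estimate of the kind used for billiards [15]. The main new step is to identify the outermost piece of unstable manifold in the recurrent dynamics, which gives the boundary crisis [16] exactly. We also obtain a cusp criterion valid for any period. All decimals below are values of explicit formulas, and no simulation is used.

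## II. The system

The normal form is

$$
F(x,y)=\begin{cases}F_1(x,y)=(\tau_Lx+y+\mu,\,-\delta_Lx),&x<0,\\ F_2(x,y)=(\tau_Rx+y+\mu,\,-\delta_Rx),&x\ge0.\end{cases}
$$

As in [1], we take $\tau_L=\delta_L=-0.3$, $\delta_R=1.4$ and $\mu>0$. We scale $\mu$ to $1$, write $t=\tau_R$, and assume $0.25\le t\le0.6$. The fixed point $P$ of $F_2$ is a repelling focus.

We regard $F_1,F_2$ as invertible affine maps of the whole plane. The itineraries $RRRL$ and $RRLL$ correspond to

$$A=F_1F_2^3,\qquad D=F_1^2F_2^2,$$

whose fixed points we call $S$ and $N$. Explicitly, $A(x,y)=(ax-by-e,\ f-gx-hy)$, with

$$
\begin{aligned}
a&=1.96+0.84t-1.4t^2-0.3t^3,& b&=0.3t^2+1.4t-0.42,\\
e&=0.3t^2+1.7t+0.28,& f&=0.3t^2+0.3t-0.12,\\
g&=0.84t-0.3t^3,& h&=0.42-0.3t^2.
\end{aligned}
$$

Put $r=ge-af=0.2352-0.252t+0.42t^2+0.3t^3$. Then $0.2<r<g$ and $r/a<0.16$.

The map $D$ has determinant $0.1764$ and trace $-\tau_D$, where $\tau_D=0.966-0.33t-0.39t^2\in(0.62,0.86)$. Hence $N$ attracts under $D$. The map $A$ has trace $\tau_A=a-h\in(1.58,1.69)$ and eigenvalues $\lambda>1$ and $-\nu$, with $\lambda\nu=0.8232$. It acts as $(\xi,\eta)\mapsto(\lambda\xi,-\nu\eta)$ in the coordinates

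$$\xi=s+ky-x,\qquad \eta=y+\omega+jx,$$

$$k=\frac b{\lambda+h},\quad j=\frac g{\lambda+h},\quad s=\frac{e+kf}{\lambda-1},\quad \omega=\frac{r-\nu f}{(1+\nu)(\lambda+h)}.$$

With $\xi_0=s-k\omega$ and $\Xi=s+\omega/j$, the inverse relations are

$$(1+kj)x=\xi_0+k\eta-\xi,\qquad (1+kj)y=\eta+j(\xi-\Xi).\tag{1}$$

We also need

$$
\begin{aligned}
H&=s+\omega-1,&\eta_0&=\omega+j(1-\omega),\\
\beta_L&=0.3(1+k)+j,&\gamma_L&=0.3(1-j)-j^2,\\
\beta_R&=t+1.4k-j,&\gamma_R&=1.4-jt+j^2,\\
\bar y&=(r+f)/\tau_A,&\bar x&=(f+h\bar y)/g.
\end{aligned}
$$

A prime on a function of $t$ denotes its derivative. From $\lambda'/\lambda=-\nu'/\nu=\tau_A'/(\lambda+\nu)$, $-0.81<\tau_A'<0.24$ and $\lambda+h>2.3$, we get

$$|\lambda'|/\lambda<0.34,\quad 0<k'<0.9,\quad 0<j'<0.45,\quad|\omega'|<0.18.\tag{2}$$

The identity $(\lambda-1)s'=e'+k'f+kf'-s\lambda'$ gives $s'>1.4$ throughout, $s'>1.8$ for $t\ge0.4$, and $s'<2.9$ on $[0.46,0.502]$. Both $\bar x$ and $\bar y$ increase with $t$.

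On $[0.4,0.6]$ every quantity in Table I is monotone. The least obvious case is $\omega$. Its denominator decreases, and the bound $\nu'<0.15$ shows that its numerator has derivative at least $0.765t^2+0.548t-0.335>0$. Bounds on an interval are therefore obtained from the columns at its two ends.

**Table I.** Values of the constants, accurate to $10^{-5}$.

| $t$ | 0.4 | 0.46 | 0.499 | 0.5 | 0.502 | 0.53 | 0.6 |
|---|---|---|---|---|---|---|---|
| $\lambda$ | 2.07712 | 2.06339 | 2.04962 | 2.04921 | 2.04840 | 2.03589 | 1.99569 |
| $\nu$ | .39632 | .39895 | .40164 | .40171 | .40187 | .40434 | .41249 |
| $k$ | .07676 | .11880 | .14752 | .14827 | .14978 | .17130 | .22880 |
| $j$ | .12935 | .14761 | .15946 | .15976 | .16037 | .16889 | .19032 |
| $s$ | .93925 | 1.06749 | 1.16080 | 1.16332 | 1.16836 | 1.24182 | 1.45270 |
| $\omega$ | .05900 | .06051 | .06237 | .06243 | .06255 | .06438 | .07078 |
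| $H$ | −.00175 | .12800 | .22318 | .22575 | .23091 | .30620 | .52348 |
| $\eta_0$ | .18072 | .19919 | .21188 | .21222 | .21288 | .22240 | .24763 |
| $\beta_L$ | .45238 | .48325 | .50371 | .50424 | .50530 | .52028 | .55896 |
| $\beta_R$ | .37811 | .47871 | .54607 | .54782 | .55133 | .60094 | .73000 |
| $\gamma_L$ | .24446 | .23393 | .22674 | .22655 | .22617 | .22081 | .20668 |
| $\gamma_R$ | 1.36499 | 1.35389 | 1.34586 | 1.34564 | 1.34521 | 1.33901 | 1.32203 |
| $r/a$ | .10756 | .11745 | .12608 | .12632 | .12682 | .13434 | .15829 |
| $\bar x$ | .33930 | .41930 | .46855 | .46979 | .47228 | .50687 | .59251 |
| $\bar y$ | .15992 | .19156 | .21584 | .21651 | .21785 | .23754 | .29560 |

Since $H'>0$, with $H'>1.8$ for $t\ge0.4$, the function $H$ has a single zero $t_1$, and $0.400<t_1<0.401$. We write

$$t_3=\frac{2\sqrt{443}-22}{35}=0.57414\ldots$$

for the positive zero of $p=0.7t^2+0.88t-0.736$.

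## III. Global properties of the map

A point of an orbit is a *return point* if it has $x\ge0$ and its predecessor has $x<0$. Let

$$\Pi=\{x+y\le1\},\qquad Q=\Pi\cap\{x\ge0,\ -0.372\le y\le0\}.$$

**Proposition 1.** *Every orbit is bounded. Unless it lands on $P$, it has a return point in $Q$. Every point of $Q$ has a next return point, which lies in $Q$.*

**Proof.** The abscissae satisfy $x_{n+1}=1+\phi_0(x_n)-v_{n-1}$, where

$$\phi_0(x)=\max(tx,-0.3x),\qquad v_n=\max(1.4x_n,-0.3x_n).$$

If $x_n\ge0$, then $x_{n+1}\le1+t+t\phi_0(x_{n-1})-v_{n-1}\le1.6$. Also $x_{n+1}\ge1-v_{n-1}$ always. Hence

$$v_{n+1}\le\max\{2.24,\ 0.98+0.42v_{n-2},\ 0.3v_{n-1}\}.$$

So $v_n\le2.24$ and $x_n\ge-1.24$ after a time that is uniform on bounded sets. From then on, two negative abscissae are followed by one that is at least $0.628$. A bounded orbit remaining in $x\ge0$ must be $P$. Every other orbit thus has return points, and these lie in $F_1(\{y\le0\})=\Pi$ with $y\ge-0.372$.

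Starting in $Q$, the first two abscissae lie in $[0,1.6]$, so the same bounds hold up to the next return. $\square$

Let $w=1+t-(1.4-t^2)x+ty$ be the abscissa of $F_2^2(x,y)$. The continuous map $G=F_1FF_2^2$ equals $A$ for $w\ge0$ and $D$ for $w\le0$. Its range is $\Pi$. Put $Q_*=Q\cap G(\Pi)$.

**Proposition 2.**

(i) *The next return point of any point of $Q$ lies in $Q_*$.*

(ii) *If $z\in Q_*$ and $w(z)<0$, then $t<t_3$ and $F^{4n}z=D^nz\to N$.*

(iii) *If $t<t_3$, $z\in Q_*$ and $w(z)\le0$, then $\xi(z)<0$.*

(iv) *For $t<t_3$, the points $S$ and $N$ generate period-4 cycles of $F$ that avoid the border.*

**Proof.** (i) Let $z\in Q$. If $w(z)<0$, the abscissa of $F^3z$ is

$$-0.7-0.3t-bx-(1.4+0.3t)y\le-0.775+0.071+0.588<0.$$

The next return point is then $Dz=Gz$.

If $w(z)\ge0$, the orbit makes $i\ge3$ steps with $F_2$. Put $\hat z=F_2^{i-3}z$. The next return point is either $A\hat z=G\hat z$ or $F_1A\hat z=GF_2\hat z$. Both $\hat z$ and $F_2\hat z$ lie in $\Pi$, because $F_2$ maps $\{x\ge0\ge y\}$ into $\Pi$.

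(ii) The difference $A-D$ is $w$ times a constant vector. Comparing traces shows that $w\circ A-\tau_Aw$ and $w\circ D+\tau_Dw$ are the same affine function $\alpha$. The Cayley–Hamilton theorem then gives

$$w\circ G=\alpha+\phi(w),\qquad\alpha\circ G=p+\psi(w),$$

where $\phi(w)=\max(\tau_Aw,-\tau_Dw)$ and $\psi(w)=\max(0.8232w,-0.1764w)$. The constant is found by evaluating $\alpha(1,0)=p$, since $G$ maps $w=0$ onto $x+y=1$. In particular $\alpha\ge p$ on $\Pi$.

Write $z=Gz_0$ with $z_0\in\Pi$. Since $\phi\ge\psi\ge0$,

$$w(z)\ge p+\phi(w(z_0))\ge\alpha(z)\ge p.$$

If $w(z)<0$, this gives $p<0$ and $w(Dz)\le(1-\tau_D)w(z)<0$. Induction proves (ii).

(iii) Here $w(Az)=\alpha(z)+\tau_Aw(z)\le0$, whereas $w(S)=-p/(\tau_A-0.1768)>0$. The function $w\circ A+\nu w-(1+\nu)w(S)$ vanishes on $\xi=0$, and $w$ increases with $\xi$ along $\eta=0$. So this function is a positive multiple of $\xi$, and it is negative at $z$.

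(iv) By (1), $x(S)>0$ and $-1<y(S)<0$. Together with $w(S)>0$ this gives the itinerary $RRRL$. Nearby points with $\eta=0$, $\xi<0$ have backward orbits tending to this cycle, so they lie in $Q_*$. They move under $A$ until $w<0$. By (ii), $N\in Q$ is periodic. It avoids the border because $w(N)=p/(1.1764+\tau_D)<0$ and the other sign conditions above are strict. $\square$

We now isolate the moments at which an orbit departs from the itinerary $RRRL$ without being captured by $N$. Define

$$
\begin{gathered}
W=\{y<0\}\cap A(\{y\le0\})=\{y<0,\ gx+ay+r\ge0\},\\
W_L=W\cap\{x<0\},\qquad W_R=W\cap\{x\ge0,\ y\circ A\ge0\}.
\end{gathered}
$$

We call points of $W_L$ and $W_R$ left and right *exits*. For an exit $E$, let $\xi_1,\eta_1$ be the coordinates of $F(E)$.

**Proposition 3.** *Every orbit lands on $P$, tends to one of the two period-4 cycles, or contains an infinite chain of exits related by*

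$$T(E)=A^nF(E)=F^{4n+1}(E),\qquad n=n(E)\ge1.$$

*Here $\xi_1>0$, and $n=1$ implies $T(E)\in W_R$. If $0.4\le t<t_3$ and $E$ is any exit, then $T(E)$ is defined when $\xi_1>0$. The orbit of $E$ tends to the saddle cycle when $\xi_1=0$, and to the stable cycle when $\xi_1<0$.*

**Proof.** **Case I:** $E\in W_L$. The point $z=F_1E$ lies in $Q$, with $x\ge1-r/a+|y|$ and $|y|\le0.3$. Therefore

$$x(Az)\ge a-e-r>0,\qquad y(Az)\le f-0.84g+0.06<0.$$

If $t\ge0.4$, then $f>0$, so $A^{-1}E$ has $x>0\ge y$. Thus $z=GF_2A^{-1}E\in Q_*$.

**Case II:** $E\in W_R$. Here $|y|\le\bar y$ and $x\le\bar x$. We have $\bar y\le t/2$, since $t\tau_A/2-r-f$ is concave and positive at both ends of the parameter range. We have $\bar x\le1.1t$, since

$$1.1tg-f-ht/2\ge0.12-0.51t+0.595t^2>0.$$

So $E\in Q$, $w(E)>0$, and the first four steps use $F_2$. The abscissa of $F_2^4E$ is

$$
\begin{aligned}
&t^3+t^2-1.8t-0.4+(t^4-4.2t^2+1.96)x+(2.8t-t^3)|y|\\
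&\quad\le-0.4+0.356t+(2.4t^2-3.62t^3)+t^4(1.1t-0.5)\\
&\quad\le-0.4+0.214+0.157+0.021<0.
\end{aligned}
$$

Moreover $x(AF_2E)\ge a-e-r+(at+1.4b-g)x>0$. The next return point is thus $AF_2E\in W$. We also note that $x(AE)\le x(F_2^4E)<0$.

By the proof of Proposition 2, an orbit in $Q_*$ that is not captured by $N$ reaches a left exit or a return point in $W$. At a return point $z\in W\cup F_1W_L$ there are three possibilities: $w(z)<0$, or $z\in W_R$, or $F^4z=Az\in W$. In the last case $Az$ is a left exit or the next return point. We define $T(E)$ as the first exit reached after $E$ in this way.

Exits have $\xi>0$, because $s>0.25+1.5t$ and $|k|<0.23$. The map $A$ preserves the sign of $\xi$, and by boundedness it can act forever only if $\xi=0$. Proposition 2(ii) and (iii) complete the proof. $\square$

Substitution shows that $F$ acts on exits like a tent map:

$$\xi_1=H-\eta-\beta|x|,\qquad\eta_1=\eta_0+j\eta-\gamma|x|.\tag{3}$$

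Here $\beta,\gamma$ carry the subscript of the side containing $E$.

Put $\hat E=E$ and $\Theta=\xi_1$ for a left exit. Put $\hat E=AE$ and $\Theta=\lambda\xi_1$ for a right exit. With $\kappa=0.3(1+k)/j$ and $K_0=s-1-\kappa\omega$,

$$\Theta=K_0+\kappa\,\eta(\hat E)+(\beta/j)\,|y(\hat E)|.\tag{4}$$

For left exits this restates (3). For right exits the two sides agree on $y\circ A=0$, where $AF_2=F_1A$, and have the same derivative along $\eta=\text{const}$.

The definition of $W$ gives the following bounds, the last for $0.4\le t\le0.53$:

$$\xi_1\le s-1+r/a-c|x|,\qquad \eta_1\le\omega+j,\qquad \eta_1\ge0.17-1.4\min(|x|,\bar x).\tag{5}$$

Here $c=\min\{0.3(1+k)+g/a,\ t+1.4k-g/a\}>0$.

## IV. Structure of the invariant manifolds

The unstable manifolds are polygonal curves. A corner is a *cusp* if its two edges leave it in the same direction, so that the curve retraces itself. The following criterion holds for any parameters of the normal form with $\delta_L\delta_R<0$.

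**Proposition 4.** *Consider a saddle cycle and a second cycle whose itineraries differ in one symbol. At the corresponding saddle point, assume that neither eigenline is parallel to the border. Assume that the straight part of the unstable manifold crosses the border, and that the crossing point follows the remaining symbols without meeting the border again. Its image after one period is a cusp if and only if the stable multiplier of the saddle is a multiplier of the second cycle.*

**Proof.** The Jacobians of $F_1$ and $F_2$ differ only in their first column. In the eigenbasis of the saddle, the two period matrices are therefore

$$M=\operatorname{diag}(\lambda_u,\lambda_s),\qquad \tilde M=M+(v_u,v_s)^{\mathsf T}(c_u,c_s),\qquad c_uc_s\ne0.$$

The edges point along $M(1,0)^{\mathsf T}$ and $-\tilde M(1,0)^{\mathsf T}$, up to a common sign. They are parallel exactly when $v_s=0$. Since $\det(\tilde M-\lambda_sI)=(\lambda_u-\lambda_s)v_sc_s$, this is the stated condition. When it holds, the ratio of the two edge vectors is $-\det\tilde M/\det M=-(\delta_L/\delta_R)^{\pm1}>0$. $\square$

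In our family, let $V_0$ be the point with $\eta=w=0$, and put $V_n=D^nV_0$. By Proposition 2, the branch of the unstable manifold leaving $S$ into $\xi<0$ is the polygon $SV_1V_2\cdots$, with $V_0\in SV_1$. The coefficient $b$ vanishes at

$$t_0=\frac{2\sqrt{385}-35}{15}=0.28285\ldots$$

There $\lambda=a$, $\nu=h$, and $w$ is nonconstant on both eigenlines. The identity

$$h+\tfrac3{14}a-\tau_D=b\,(0.3-\tfrac3{14}t)$$

shows that $D$ has multipliers $-\nu$ and $-3\lambda/14$. So $V_1$ is a cusp, and so is every $V_n$ with $n\ge1$. The branch overshoots $N$ and retraces itself infinitely often. Since $t_0<t_1$, this cusp torus precedes all chaos, contrary to the assertion in [1].

Self-intersections also precede chaos. Let $0.31\le t<t_1$ and $U=(0,-\omega)$. The other branch contains the arc $F^5([A^{-1}U,U])$ from $FU$ to $AFU$. By (3), this arc lies in $\Pi\cap\{\xi<0\}$, and $\eta$ changes sign along it. As $V_1\in\partial\Pi$, the arc meets $SV_1$. The direction of $A-D$ has slope $-(0.3t+0.09)/(0.3t+1.79)>-j$, so $N$ is not on $\eta=0$. The intersection point therefore has infinitely many distinct images, each common to both branches.

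We next construct the manifold responsible for the crisis. For $0.46\le t\le0.502$ we seek a function $\zeta=\eta-u-\rho\xi$ satisfying

$$\zeta\circ F_1A^4=\theta\zeta.\tag{6}$$

By (1) and (3), this holds if

$$
\begin{aligned}
\beta_L\rho&=\gamma_L-(1+kj)d,& d&=(\nu/\lambda)^4\rho(j+\rho+kd),\\
\theta&=\nu^4(j+\rho+kd),&(1-\theta)u&=\eta_0-\rho H+d\xi_0.
\end{aligned}\tag{7}
$$

After eliminating $\rho$, the right side of the equation for $d$ is decreasing on $[0,0.001]$, with values in $(0,0.0005)$. There is thus a unique solution in that interval. It satisfies $0.44<\rho<0.49$, $0<\theta<0.017$ and $0<u<0.17$.

By (1), the point of $\zeta=0$ that $A^3$ sends to the critical line $y=0$ has $\eta=\eta_*$, where

$$\eta_*=\frac{u+\rho\,\Xi\lambda^{-3}}{1-q},\qquad q=\frac{\rho\nu^3}{j\lambda^3}.$$

We define

$$K=K_0-\kappa\nu^3\eta_*,\qquad \bar K=K_0-\kappa\nu^3(\omega+j).$$

**Proposition 5.** *The function $K$ is strictly increasing on $[0.46,0.502]$ and vanishes at a point $t_2\in(0.499,0.500)$. The function $\bar K$ is positive on $[0.502,0.53]$.*

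**Proof.** On the first interval $\Xi<1.6$, $q<0.026$ and $\eta_*<0.27$. From (2),

$$|\beta_L'|<0.72,\quad|\gamma_L'|<0.29,\quad|\eta_0'|<0.7,\quad|\xi_0'|<3.2,\quad\Xi'<4.2.$$

Differentiating (7) gives $|d'|\le0.004+0.002|\rho'|$ and $0.48|\rho'|\le0.65+1.03|d'|$. Using $H'>0$ and $j'>0$, we obtain in turn

$$|\rho'|<1.4,\quad|\theta'|<0.08,\quad u'<1.1,\quad(\rho\Xi\lambda^{-3})'<0.6,\quad q'<0.14,\quad\eta_*'<2.$$

Write $K=s-1-0.3(1+k)X$ with $X=(\omega+\nu^3\eta_*)/j$. Then $X<0.56$ and $X'<2.3$, so

$$K'>1.8-0.3(0.9\cdot0.56+1.172\cdot2.3)>0.8.$$

The same estimate holds for $\bar K$ up to $t=0.53$, since $\omega+j$ obeys the bounds used for $\eta_*$.

At $t=0.499$ we have $(\rho,u,\eta_*)\approx(0.44931,0.11388,0.19908)$ and $K<-0.0016$. At $t=0.5$ we have $(\rho,u,\eta_*)\approx(0.44847,0.11324,0.19843)$ and $K>0.0009$. Finally, $\bar K(0.502)>0.002$. $\square$

## V. Transition to chaos

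We call an orbit *chaotic* if

$$\liminf_{n\to\infty}\frac1n\ln\|J_{n-1}\cdots J_0\|\ge0.004,$$

where $J_i$ is the Jacobian of the piece of $F$ used at step $i$.

**Theorem.** *Let $\tau_L=\delta_L=-0.3$, $\delta_R=1.4$, $\mu>0$ and $0.25\le t=\tau_R\le0.6$. The algebraic numbers*

$$t_1\in(0.400,0.401),\qquad t_2\in(0.499,0.500),\qquad t_3=(2\sqrt{443}-22)/35,$$

*defined by $H=0$, $K=0$ and $p=0$, separate four regimes.*

(a) *For $t<t_1$, every orbit lands on $P$ or tends to one of the two period-4 cycles. Every compact invariant set has zero topological entropy.*

(b) *For $t_1<t<t_2$, the saddle cycle has a transverse homoclinic orbit and the entropy is positive. Lebesgue almost every orbit tends to the stable cycle.*

(c) *For $t_2<t<t_3$, the stable cycle coexists with a compact attracting set containing none of $P,S,N$. Every orbit starting near this set is chaotic.*

(d) *For $t>t_3$, every orbit is chaotic.*

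*In (b) and (c), every orbit outside the basin of the stable cycle is chaotic. At $t=t_2$, a corner of the unstable manifold of a period-17 saddle lies on the stable manifold of $S$.*

In the proof, a superscript $+$ marks quantities evaluated at $T(E)$.

### A. Before the homoclinic bifurcation

Suppose $t<t_1$ and there is an infinite chain of exits. Here $\bar x<0.35$, $|k|\bar y<0.02$ and $r/a<0.11$. Since $\xi_1>0$, (5) gives $s>0.89$, so every exit has $\xi>0.52$. Also $|\eta_1|<0.5$, because $y(FE)\le\eta_1\le\omega+j$. As $\lambda\nu<1$,

$$|\eta^+|=\nu^n|\eta_1|\le\frac{\xi_1}{\xi^+}|\eta_1|\le0.97\,\xi_1.$$

By (3), $\xi_1^+\le H+0.97\xi_1$. Since $H<0$, the value of $\xi_1$ cannot stay positive, a contradiction.

Proposition 3 now gives the first assertion of (a). All invariant probability measures are carried by three periodic orbits, so the variational principle gives the second.

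### B. An absorbing strip

Let

$$B_L=W_L\cap\{-0.015\le\eta\le0.01\},\qquad B_R=W_R\cap\{-0.015\le\eta\le0.037\},$$

and put $B=B_L\cup B_R$.

**Proposition 6.** *Let $0.4\le t\le0.502$. Then $n\ge2$, every chain of exits enters $B$ within a bounded number of steps, and $T(B)\subset B$. We have $\eta_1>0$ on $B_L$. For $E\in B$ with $\xi_1>0$:*

(i) *if $x^+\le0.03$, then $n\ge3$ and $\eta^+\le0.01$;*

(ii) *$n=2$ does not occur for $t\le0.46$, and does not occur twice in succession for $t\le0.5$;*

(iii) *$n$ is the only $i\ge1$ with $y(A^iFE)<0\le y(A^{i+1}FE)$.*

**Proof.** Every exit satisfies $\xi\ge s-k\bar y-\bar x\ge H+0.432$. For $t\le0.46$ the bound improves to $H+0.497$. By (5), $\xi_1\le H+0.068$ and $-0.5\le\eta_1\le0.223$. Since $H<0.231$, we have $\lambda\xi_1<H+0.432$, so $n\ge2$. It follows that $\eta^+<0.037$, and that $\eta^+>-0.015$ when $n\ge3$.

If $\eta\ge-\epsilon$, eliminating $|x|$ from (3) gives

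$$-\eta_1\le(\gamma/\beta)(H+\epsilon-\xi_1)+j\epsilon-\eta_0.\tag{8}$$

The ratio $\gamma/\beta$ is below $3.62$ for $t\le0.46$ and below $2.83$ for $t\ge0.46$. When $n=2$ we have $\xi_1\ge(H+0.432)/\lambda^2$. In the two ranges this gives $H-\xi_1<0$ and $H-\xi_1<0.0754$, respectively. In both,

$$-\eta^+\le0.162(0.015+3.8\epsilon)\le0.82\epsilon\qquad(\epsilon\ge0.015).$$

So the strip $-0.015\le\eta\le0.037$ is absorbing and invariant. We work in it from now on, where $\xi_1\le H+0.015$. On its left part $|x|\le(\omega+0.015)/j<0.601$, and (3) gives $\eta_1>0$.

(i) By (1), $\xi^+\ge H+0.894>\lambda^2(H+0.015)$, so $n\ge3$. For $n=3$, (8) gives $\eta_1>0$ if $t\le0.46$. Otherwise it gives $-\eta_1\le2.83\cdot0.118-0.196<0.14$. Hence $\eta^+<0.01$. For $n\ge4$ we have $\eta^+<0.006$. This also proves the assertions about $B$.

(ii) For $t\le0.46$ we have $\lambda^2(H+0.015)<H+0.497$. For $0.46\le t\le0.5$ and $n=2$, (1) and (3) give

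$$\eta^+\ge0.031-0.22|x|,\qquad(1+kj)x^+\ge0.125+2|x|.$$

Thus $\xi_1^+\le H-0.089$, and $\lambda^2\xi_1^+<H+0.432$.

(iii) By construction $y(A^iFE)<0$ for $1\le i\le n$. Also $y(A^{n+1}FE)\ge0$, since $f>0$. For $i\ge n$, the increment of $(1+kj)y$ under $A$ is $j(\lambda-1)\xi-(1+\nu)\eta$. It is positive because $\xi>0.43$ and $|\eta|\le0.037$. $\square$

### C. Expansion

**Proposition 7.** *For $t\ge0.4$, every orbit with an infinite chain of exits is chaotic.*

**Proof.** Normalize a tangent vector at $E$ by $\mathrm d|x|=1$, and put $\mathrm d\eta=\sigma$. By (1) and (3),

$$
\begin{aligned}
\mathrm d\eta^+&=-(-\nu)^n(\gamma-j\sigma),\\
(1+kj)\,\mathrm dx^+&=\lambda^n(\beta+\sigma)-k(-\nu)^n(\gamma-j\sigma).
\end{aligned}\tag{9}
$$

**Case I:** $t\le0.5$. Call a vector at a point of $B$ *admissible* if $|\sigma|\le0.04$. For $t\ge0.46$, also allow $|\sigma|\le0.13$ at points that do not have $n=2$. Then $0<\gamma-j\sigma<1.38$.

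If $n\ge3$, we have $\beta+\sigma\ge0.338$, and (9) gives $|\mathrm dx^+|>2.8$ and $|\sigma^+|<0.04$. If $n=2$, we have $\beta+\sigma\ge0.438$, and (9) gives $|\mathrm dx^+|>1.75$ and $|\sigma^+|<0.13$. By Proposition 6(ii), admissibility is preserved.

**Case II:** $t\ge0.5$. Vectors of type 1 have $|\sigma|\le0.18$ and are assigned length $|\mathrm dx|$. Vectors of type 2 are based in $W_R$, have $0\le\sigma\le1$, and are assigned length $1.8|\mathrm dx|$. For both types $\gamma-j\sigma$ is positive, at most $0.262$ on the left and at most $1.381$ on the right.

If $n\ge2$, (9) gives $|\mathrm dx^+|>1.22$ for left type 1, $|\mathrm dx^+|>1.34$ for right type 1, and $|\mathrm dx^+|>2.03$ for type 2. In each case $|\sigma^+|<0.18$, and we assign the image type 1.

If $n=1$, the image is based in $W_R$. We get $\mathrm dx^+>0.61$ from type 1 and $\mathrm dx^+>1.04$ from type 2. Also $0<\mathrm d\eta^+<0.57$, so we may assign the image type 2. The assigned length thus always grows by a factor above $1.04$.

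In both cases, passages with $n\le2$ take at most nine iterates. Each further unit of $n$ adds four iterates and multiplies the lower bound by at least $\lambda$. Within a passage, $|\mathrm d\xi|$ grows by $\lambda$ every four iterates. The lower exponent is therefore at least $\frac19\ln1.04>0.004$. $\square$

Orbits landing on $P$ or tending to the saddle cycle have exponents $\frac12\ln1.4$ and $\frac14\ln\lambda$. With Propositions 2 and 3, this proves (d) and the assertion about orbits outside the basin.

### D. Transient chaos

A *crossing* is a segment in the closure of $B_L$ or $B_R$ with an inner end on $x=0$ and an outer end where $y(\hat E)=0$. A segment of exits *leaks* if $\xi_1<0$ somewhere on it. Endpoints are ignored when we apply $T$ to segments.

At the outer end of a crossing $\eta(\hat E)\le0.01$. Taking $t\le0.46$ and $0.46\le t\le0.502$ separately, (4) gives

$$\Theta\le s-1-\kappa(\omega-0.01)<s-1.105.\tag{10}$$

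**Proposition 8.**

(i) *If $t\le0.502$ and $s\ge1.105$, then for every crossing $\Gamma$ the segment $A^4F\Gamma$ contains a left crossing that belongs to $T(\Gamma)$.*

(ii) *If $0.4\le t<t_2$, every crossing has a subsegment that some iterate of $T$ maps affinely onto a leaking segment.*

**Proof.** (i) Here $t>0.46$ and $H>0.165$. By (10), the image of the outer end has $\xi<\lambda^4(s-1.105)<s-0.012$, hence $x>0$. The image of the inner end has $\xi\ge\lambda^4(H-0.037)>2.2$, hence $y>0$. The whole image has $|\eta|<0.015$. Its part with $x<0$ and $y<0$ is the required crossing, by Proposition 6(iii).

(ii) Suppose this fails for $\Gamma$. Then $s\ge1.105$ by (10), so $2.1<\kappa<2.34$. Repeating (i) produces left crossings $\Gamma_i$. For $i\ge2$ they satisfy $0<\eta<0.006$. By (6), $\zeta\circ F_1\to0$ uniformly on them.

**Case I:** $K_0\le0$. By (4), the outer end of $\Gamma_i$ has $\xi_1<0.015$. Its image under $A^5F$ thus has $x>0$. As in (i), $A^5F\Gamma_i$ contains a left crossing, now with $\eta<0$. At its outer end $\xi_1=K_0+\kappa\eta<0$, so it leaks.

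**Case II:** $K_0>0$. Then $H=K_0+(1+\kappa)\omega>0.1875$. Under $A^3F$ the outer end of $\Gamma_i$ goes to $x>0$. The inner end goes to a point $E_*$ with

$$-0.015<\eta<0,\qquad \xi\ge8.6(H-0.006),\qquad -1.024\,x\ge7.6H-0.984.$$

If $y(E_*)<0$, then (3) gives $\xi_1(E_*)\le0.48-2.584H<0$, which is a leak. Otherwise $A^3F\Gamma_i$ contains a left crossing. The value of $\xi_1$ at its outer end tends to $K$ as $i\to\infty$. Since $K<0$, it leaks for large $i$.

Both cases give a contradiction. $\square$

We now prove (b). Let $\mathcal N$ be the open basin of the stable cycle, and measure segments by their extent in $x$. The crossings form a compact family. On it, $|\Gamma\cap\mathcal N|/|\Gamma|$ is lower semicontinuous, and positive by Proposition 8. It therefore has a lower bound $\epsilon\in(0,1)$. Put

$$\Phi(\Gamma)=\epsilon|\Gamma|-|\Gamma\cap\mathcal N|.$$

Let $\Phi_*$ be the supremum of $\max(\Phi,0)$ over segments in $B_L$ or $B_R$ with admissible tangent vectors. It is finite.

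Divide such a segment according to $n$ and the side containing $T(E)$. The part with $\xi_1\le0$ contributes nothing positive to $\Phi$. By Proposition 6(iii), the other pieces are intervals defined by affine inequalities. A piece not reaching an end of the segment has both image endpoints on $x=0$ or on the outer edge. Its image cannot lie along an edge, by the slope bounds, so it is a crossing and also contributes nothing positive.

At most two pieces remain. At most one has $n=2$, because $n=2$ always leads to $B_R$. Their images are admissible, so

$$\Phi_*\le\Big(\frac1{1.75}+\frac1{2.8}\Big)\Phi_*,$$

and hence $\Phi_*=0$.

Thus $\mathcal N$ fills a fraction at least $\epsilon$ of every segment $\eta=\text{const}$ in $B$. By the Lebesgue density theorem and Fubini's theorem, $B\setminus\mathcal N$ has zero area. Every orbit outside $\mathcal N$ meets this set, the line $\xi=0$, or $P$. Preimages of null sets under $F$ are null, so $\mathcal N$ has full measure.

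For the homoclinic orbit, start from the left crossing on $\eta=0$. It lies in the unstable manifold of $S$, since $\Xi/\lambda<\xi_0$ places all its preimages under $A$ in $x>0$. The proof of Proposition 8 leads through left exits to a leaking segment that begins on $x=0$. There $\xi_1=H-\eta>0$. So $\xi_1$ changes sign at an interior point, and this gives a transverse homoclinic orbit.

This orbit avoids the border. Indeed $w>0$ at its return points by Proposition 2(iii), and any other contact would be a right exit. The map $F$ is injective on the closure of the orbit, so it is a diffeomorphism near that set. The Smale–Birkhoff theorem [17] states that a transverse homoclinic orbit of a diffeomorphism yields a horseshoe for some iterate in any such neighborhood. This proves (b).

### E. Birth of the chaotic attracting set

**Proposition 9.** *For $t_2<t<t_3$ there are $l\ge0$ and $\epsilon>0$ such that $\Theta\ge\epsilon$ at $T^l(E)$ whenever that point is defined. It is defined for some $E$.*

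**Proof.** Write $\hat E^+=A^mF(E)$. Thus $m=n$ if $T(E)$ is a left exit, and $m=n+1$ otherwise.

**Case I:** $t\ge0.53$. The quantity $s-1-0.3(1+k)r/g$ exceeds $0.009$ at $t=0.53$. It increases, because $s'>1.8$, $r/g<0.75$ and $(r/g)'<1.44$. It bounds $\Theta$ from below at all vertices of $W_L$ and $W_R$, since outer vertices have $\hat E\in[-r/g,0]\times\{0\}$. We may take $l=0$.

**Case II:** $0.502\le t\le0.53$. We claim that $\eta(\hat E^+)\ge-\nu^3(\omega+j)$. For odd $m$ this follows from (5). For even $m\ge4$ it follows from $\eta_1\ge-0.54>-(\omega+j)/\nu$.

For $m=2$, use $\lambda^2\xi_1=\xi(\hat E^+)\ge s-0.024$. Since $c>0.5$, (5) gives $|x|<0.174$ and then $\eta_1>-0.074>-\nu(\omega+j)$. This proves the claim.

By (4), $\Theta^+\ge\bar K>0$, so we take $l=1$. The exit $(0,-\omega)$ has $\xi_1=H>0$, so $T$ is defined there.

**Case III:** $t_2<t\le0.502$. Arbitrarily long chains exist by Proposition 8(i). We discard enough initial terms that a chain lies in $T(B)$. From the columns $0.499$ and $0.502$,

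$$
\begin{gathered}
0.2231<H<0.231,\quad K_0>0.0254,\quad\kappa<2.164,\quad\beta/j>3.1,\\
\Xi<1.561,\quad 8.594<\lambda^3<8.611,\quad\nu^3<0.065,\\
0.445<\rho<0.4502,\quad u>0.1078.
\end{gathered}
$$

Inequality (8) becomes

$$-\eta_1\le2.465(H+0.015-\xi_1)-0.2094.\tag{11}$$

Here $m\ge3$. By (4), $\Theta^+$ has a positive lower bound in each of three situations.

- If $m\ge4$, then (11) gives $\eta_1>-0.4$, so $\Theta^+>0.002$.
- If $m=3$ and $\eta_1\le0.18$, then $\Theta^+>0.0254-0.02532$.
- If $m=3$ and $\xi_1\ge0.194$, then (1) gives $y(\hat E^+)>0.0023$, so $\Theta^+>0.0254-0.0314+0.0071$.

A right exit with $\eta_1>0.18$ has $x<0.03$ by (3). Then $\eta\le0.01$ by Proposition 6(i), and so $\xi_1>0.194$. It remains to treat $m=3$ for left exits with $\xi_1<0.194$, which we call *deep*.

We claim that a deep exit $E$ either has $\zeta(FE)\le0$, or is the image with $n=4$ of another deep exit. By (6),

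$$\zeta(FE)=\theta(\nu^{-4}\eta-u-\rho\lambda^{-4}\xi).$$

Suppose this is positive. Then $\eta>0$ and $\beta_L|x|>H-0.204$, so (1) gives $\xi>3H+0.52>1.189$. Consequently

$$\eta>\nu^4(u+1.189\rho\lambda^{-4})>0.0035.$$

Now apply (11) to the preceding exit, whose $\xi_1$ exceeds $(3H+0.52)\lambda^{-n}$. For $n=3$ it gives $\eta<0.065\cdot0.05$. For $n=5$ it gives $\eta<0.0105\cdot0.315$. For $n\ge6$ we have $\eta<0.5\nu^6$. All three bounds are below $0.0035$, so $n=4$.

Since $y<0<\eta$ at $E$, (1) gives $\xi<\Xi$. The preceding exit thus has $\xi_1<0.089$. If it were a right exit, (3) would give it $x>0.175$ and $\eta_1<0$, contradicting $\eta(E)>0$. So it is deep, and the claim holds.

By the claim and (6), a deep exit preceded by $i$ terms of the chain satisfies $\zeta(FE)\le C\theta^i$, with $C$ independent of the chain. When $m=3$, (1) reads

$$\lambda^3\xi_1=\Xi+\frac{\nu^3\eta_1+(1+kj)\,y(\hat E^+)}j.$$

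Substituting this into $\eta_1\le u+\rho\xi_1+C\theta^i$ gives

$$\eta_1\le\eta_*+2C\theta^i+0.4|y(\hat E^+)|.$$

Hence $\Theta^+\ge K-C\theta^i$ by (4). Since $K>0$, the proposition follows. $\square$

Let $\mathcal A$ be the closure of the union of the forward $F$-orbits of all points $T^l(E)$. It is nonempty, compact and forward invariant. By Proposition 9, these orbits have infinitely many exits, with $n$ uniformly bounded. Their itineraries cannot follow those of $P$, $S$ or $N$ for arbitrarily long, so $\mathcal A$ is disjoint from these periodic orbits.

An orbit starting sufficiently near $\mathcal A$ stays a fixed distance from them for any prescribed length of time. By the proofs of Propositions 1–3, it then makes $l+1$ successive exits within a bounded time, and so enters $\mathcal A$. Thus some iterate of $F$ maps a neighborhood of $\mathcal A$ into $\mathcal A$, and $\bigcap_{i\ge0}F^i(\mathcal A)$ is an attracting set. Proposition 7 completes the proof of (c).

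Finally, let $t=t_2$. The crossings obtained by repeating Proposition 8(i) converge to a crossing $\Gamma_\infty$ on $\zeta\circ F_1=0$. The map $A^4F_1$ stretches $\Gamma_\infty$ over itself. So $\Gamma_\infty$ contains a period-17 saddle with stable multiplier $\theta$, and lies in its unstable manifold.

The inner end of $\Gamma_\infty$ has $\xi_1>0.194$, so $A^3F_1\Gamma_\infty$ reaches the critical line $y=0$. There the manifold folds and has a corner. By (4), the image of this corner has $\xi=K=0$, and so lies on the stable manifold of $S$. The theorem is proved. $\square$

**Corollary.** *The theorem holds for all $(\tau_L,\delta_L,\delta_R)$ in a neighborhood of $(-0.3,-0.3,1.4)$, with $t_1,t_2,t_3$ replaced by analytic functions of these parameters.*

**Proof.** The identities used above come from continuity at the border and linear algebra. They hold with analytically varying coefficients, and with $\Pi=\{x+(\tau_L/\delta_L)y\le1\}$. In Proposition 1, replace $2.24$ by $1.6\delta_R$ and adjust the constants derived from it. The remaining estimates are finitely many strict inequalities on compact intervals of $t$, so they persist. The zeros of $H$, $K$ and $p$ are simple, and the implicit function theorem applies. $\square$

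## VI. Conclusion

We have established the route from 1:4 mode locking to chaos observed in [1], for an open set of one-parameter families that includes the original one. Positive entropy appears at $t_1$, but chaos remains transient for almost every initial condition until $t_2$. The hysteresis interval has endpoints $t_2$ and $t_3$. Its lower end is set by a heteroclinic corner from a period-17 saddle, where [1] reported a second homoclinic tangency. Cusps and infinitely many self-intersections both occur while the entropy is still zero.

We have not classified the dynamics at the three threshold values, nor treated the contact bifurcation of the basin reported in [1]. Transitivity of the chaotic attracting set, and the corresponding thresholds in other tongues, are also not settled here.
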